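\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Sch}{\mathrm{Sch}/\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mf}{\mathbf M'_{\tau,\delta}}

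\title{A linear construction of moduli spaces of sheaves of length 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a connected polarised projective scheme over an algebraically closed field of characteristic zero. A $(\tau,\delta)$-stable sheaf on $B$ is a sheaf of Harder--Narasimhan type $\tau$ which is a non-split extension of two stable Harder--Narasimhan factors $\cE_1,\cE_2$ with $\dim\Hom(\cE_2,\cE_1)=\delta$. Qiao proved, by extending non-reductive GIT to non-reduced schemes, that a quasi-projective scheme represents the \'etale sheafification of the moduli functor of these sheaves.

We give a short proof of this theorem in the same generality. The quotient by a unipotent group is replaced by the cokernel of a map of vector bundles of constant rank. Apart from standard facts on coherent sheaves, we use only Simpson's moduli spaces of stable sheaves and faithfully flat descent.
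\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero, and all schemes belong to the category $\Sch$ of $\Bbbk$-schemes of finite type. Fix a connected projective scheme $B$, possibly singular or non-reduced, and an ample line bundle $\mathcal L$ on it. Fix also $\delta\in\mathbb N$ and a Harder--Narasimhan type $\tau=(P_1,P_2)$ of pure sheaves. Thus $P_1,P_2$ are Hilbert polynomials of the same degree, and the reduced polynomial of $P_1$ is greater than that of $P_2$.

A sheaf $\cE$ on $B$ is \emph{$(\tau,\delta)$-stable} if there is a non-split exact sequence
\[
0\to\cE_1\to\cE\to\cE_2\to0
\]
in which $\cE_i$ is stable with Hilbert polynomial $P_i$ and $\dim\Hom(\cE_2,\cE_1)=\delta$. Jackson \cite{Jackson} constructed reduced moduli spaces of these sheaves by the non-reductive geometric invariant theory (GIT) of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}. Qiao \cite{Qiao} defined a moduli functor $\Mf$ on all of $\Sch$ (Definition \ref{def:family} below) and proved the following.

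\begin{theorem*}[\cite{Qiao} Theorem 4.6]
The \'etale sheafification $(\Mf)^\sharp$ is represented by a quasi-projective scheme $M_{\tau,\delta}$. This scheme is a coarse moduli space for $\Mf$.
\end{theorem*}

Qiao's proof extends non-reductive GIT to non-reduced schemes. It passes through infinitesimal stabilisers, slices for unipotent actions, an equivariant blow-up, and an analysis of the boundary of a stratum in a Quot scheme. More conceptual approaches to moduli of unstable objects have appeared since. Modin \cite{Modin} constructs relative moduli spaces of non-split filtrations, using $\Theta$-strata, rigidification and the Bia{\l}ynicki-Birula decomposition for algebraic spaces; see also Cooper and Modin \cite{CM}. Hamilton, Hoskins and Jackson \cite{HHJ} develop a relative non-reductive GIT, which avoids projective completions by combining slices with relative reductive GIT and a Hilbert--Mumford criterion. These theories reach far beyond length 2. Our purpose is to prove the theorem above without any of them.

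The method is closest to an older one, which parametrises extensions directly. It goes back to Lange's universal families of extensions \cite{Lange}. Brambila-Paz, Mata and Nitsure \cite{BMN} used these families to construct the moduli schemes, with their non-reduced structure, for bundles of rank 2 on a smooth curve. Brambila-Paz and R\'ios Sierra \cite{BR} treat bundles of length 2 on a curve; for earlier constructions by Str{\o}mme and Dr\'ezet see \cite{HK} Remark 8.2. The idea of fixing $\dim\Hom$ and then projectivising $\Ext^1$ is therefore not new.

Two features of the rank 2 case on a curve are missing in general. First, $\Ext^1$ need not be locally free or commute with base change, even where $\Hom$ does. We never form a relative $\Ext^1$ sheaf, and instead cut out the extension classes by linear equations in a vector bundle. Second, the moduli spaces of the factors need not carry universal sheaves. We work with framed factors, and remove the frames by descent along the principal bundle which Simpson's construction already provides. No new GIT problem has to be solved.

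In Section 2, we recall the moduli functor and state the results we quote. In Section 3, we construct a complex of vector bundles $K^0\to K^1\to K^2$ which computes $\Hom$ and $\Ext^1$ after every base change, and we express the condition involving $\delta$ as a rank condition on its first map. In Section 4, we show that the scheme of lines in $\operatorname{coker}(K^0\to K^1)$ which map to zero in $K^2$ descends to $M_{\tau,\delta}$. Appendix \ref{app} concerns a misprint in \cite{Qiao} and is not part of the proof.

\section{The moduli problem and the stable factors}

For a scheme $T$, put $B_T:=B\times T$ and write $f:B_T\to T$ for the projection. A \emph{family} over $T$ is a coherent sheaf $\cF$ on $B_T$, flat over $T$, whose fibres $\cF_t$ have a fixed Hilbert polynomial. Points $t\in T$ are always closed. We write $\cF(n)$ for the twist by $\mathcal L^n$, and $r^*\cF$ for the pullback along a morphism $r:T'\to T$. A short exact sequence of families stays exact after any such pullback.

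We use cohomology and base change in the following form. Call $n$ \emph{large for $\cF$} if every $\cF_t(n)$ is globally generated and has no higher cohomology. All $n\gg0$ are large for $\cF$. For such $n$, the sheaf $f_*(\cF(n))$ is a vector bundle whose formation commutes with every base change, the higher direct images of $\cF(n)$ vanish after every base change, and $f^*f_*(\cF(n))\to\cF(n)$ is surjective.

\subsection{The moduli problem}

\begin{definition}[\cite{Qiao} Definition 2.3]\label{def:family}
A family $\cE$ over $T$ is a \emph{family of $(\tau,\delta)$-stable sheaves} if it fits into an exact sequence $0\to\cE_1\to\cE\to\cE_2\to0$ such that:
\begin{itemize}
\item[(a)] $\cE_i$ is a family of stable sheaves with Hilbert polynomial $P_i$, for $i=1,2$;
\item[(b)] the sequence is non-split at every point of $T$;
\item[(c)] $f_*\cHom(\iota^*\cE_2,\iota^*\cE_1)$ is locally free of rank $\delta$ for every closed immersion $\iota:T'\hookrightarrow T$.
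\end{itemize}
The set of isomorphism classes of such sheaves $\cE$ is denoted by $\Mf(T)$.
\end{definition}

Corollary \ref{cor:families} will show that the sequence is determined by $\cE$, and that (c) is preserved by all pullbacks, so that $\Mf$ is a presheaf on $\Sch$.

\subsection{Simpson's moduli spaces and descent}

Let $V_i:=\Bbbk^{P_i(m)}$. In the Quot scheme of quotients $V_i\otimes\mathcal L^{-m}\to\cF$ with Hilbert polynomial $P_i$, let $R_i$ be the open subscheme where $\cF$ is stable and $V_i\to H^0(\cF(m))$ is bijective.

\begin{theorem}[\cite{Simpson}; \cite{HL} Theorems 3.3.7, 4.3.4 and Corollary 4.3.5]\label{thm:simpson}
For $m\gg0$, the integer $m$ is large for every stable sheaf with Hilbert polynomial $P_i$, and $R_i$ is a principal $\mathrm{PGL}(V_i)$-bundle over a quasi-projective scheme $N_i$.
\end{theorem}

Principal bundles are locally trivial in the \'etale topology. Fix one such $m$ for both $i=1,2$, and put
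\[
R:=R_1\times R_2,\qquad G:=\mathrm{GL}(V_1)\times\mathrm{GL}(V_2),\qquad \overline G:=G/Z,
\]
where $Z=\mathbb G_m^2$ is the centre of $G$. Then $R$ is a principal $\overline G$-bundle over $N_1\times N_2$. Let $\cU_1,\cU_2$ be the universal families over $R$.

By adjunction and base change, $R_i(T)$ is the set of isomorphism classes of pairs $(\cF_i,\beta_i)$, where $\cF_i$ is a family of stable sheaves with Hilbert polynomial $P_i$ and $\beta_i:V_i\otimes\cO_T\to f_*(\cF_i(m))$ is an isomorphism, called a \emph{frame}. An element $g_i\in\mathrm{GL}(V_i)(T)$ replaces $\beta_i$ by $\beta_ig_i^{-1}$. An isomorphism $\varphi_i:\cF_i\to\cF_i'$ is determined by its matrix $(\beta_i')^{-1}\circ f_*(\varphi_i(m))\circ\beta_i$, since the frame generates $\cF_i(m)$. So for $r,r'\in R(T)$, taking matrices gives a bijection
\begin{equation}\label{eq:frames}
\big\{\text{pairs of isomorphisms }\varphi_i:r^*\cU_i\to r'^*\cU_i\big\}\;\cong\;\big\{g\in G(T):gr=r'\big\}.
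\end{equation}
It respects composition and base change, and $(a_1,a_2)\in Z(T)$ corresponds to multiplication by $a_i$ on $r^*\cU_i$.

The last result we quote is Grothendieck's descent of polarised schemes (\cite{SGA1} VIII, Proposition 7.8), in its form for principal bundles.

\begin{proposition}[\cite{GIT} Proposition 7.1]\label{prop:descent}
Let $H$ be an affine algebraic group, let $P$ be a principal $H$-bundle over a quasi-projective scheme, and let $X\to P$ be an $H$-equivariant morphism in $\Sch$. If $X$ has an $H$-linearised line bundle which is ample relative to $P$, then $X$ is a principal $H$-bundle over a quasi-projective scheme.
\end{proposition}

\section{Linear algebra for families of extensions}

\subsection{A complex of vector bundles}

Complexes computing $\Ext$ in families are a standard tool (cf.\ \cite{BPS}, \cite{Lange}). We need one which is functorial for isomorphisms.

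\begin{lemma}\label{lem:complex}
Let $\cF_1,\cF_2$ be families of non-zero sheaves over $T$. There is a complex
\[
K=\big(K^0\xrightarrow{d^0}K^1\xrightarrow{d^1}K^2\big)
\]
of vector bundles on $T$, with $K^0$ of constant positive rank, which has the following properties.
\begin{itemize}
\item[(1)] For $r:T'\to T$ with $T'$ affine, there are isomorphisms, natural in $T'$,
\[
\Ext^j_{B_{T'}}(r^*\cF_2,r^*\cF_1)\cong H^j\big(\Gamma(T',r^*K)\big),\qquad j=0,1.
\]
In particular $f_*\cHom(r^*\cF_2,r^*\cF_1)\cong\ker(r^*d^0)$ for every $r:T'\to T$.
\item[(2)] For $r,r':T'\to T$, a pair $\varphi$ of isomorphisms $\varphi_i:r^*\cF_i\to r'^*\cF_i$ induces an isomorphism $\varphi_*:r^*K\to r'^*K$, compatibly with composition, with base change and with (1). If $r=r'$ and $\varphi_i$ is multiplication by a unit $a_i$ on $T'$, then $\varphi_*$ is multiplication by $a_1a_2^{-1}$.
\end{itemize}
\end{lemma}

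\begin{proof}
Put $\cN_0:=\cF_2$. For $j=0,1,2$ in turn, choose $n_j$ large for both $\cN_j$ and $\cF_1$, and define $\cW_j$ and $\cN_{j+1}$ by the evaluation sequence
\begin{equation}\label{eq:resolution}
0\to\cN_{j+1}\to\cW_j\to\cN_j\to0,\qquad \cW_j:=\big(f^*f_*(\cN_j(n_j))\big)(-n_j).
\end{equation}
The kernel of a surjection of families is a family, so the induction continues. Applying $f_*\cHom(-,\cF_1)$ to $\cW_2\to\cW_1\to\cW_0$ gives a complex of vector bundles
\[
K^j:=f_*\cHom(\cW_j,\cF_1)=f_*(\cN_j(n_j))^\vee\otimes f_*(\cF_1(n_j)).
\]
Both factors of $K^0$ have positive rank, as the fibres of $\cF_i(n_0)$ are non-zero and globally generated. Every step commutes with base change. Hence $r^*K$ is the complex obtained from $r^*\cF_1,r^*\cF_2$ by the same construction with the same integers $n_j$.

For (1), we may therefore assume that $T'=T$ is affine. Since $\cW_0$ is locally free and $n_0$ is large for $\cF_1$, we have $\Ext^1(\cW_0,\cF_1)=H^1(B_T,\cW_0^\vee\otimes\cF_1)=0$. So \eqref{eq:resolution} gives an exact sequence
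\[
0\to\Hom(\cF_2,\cF_1)\to\Gamma(K^0)\to\Hom(\cN_1,\cF_1)\to\Ext^1(\cF_2,\cF_1)\to0.
\]
As $\cN_1=\operatorname{coker}(\cW_2\to\cW_1)$, the third term is the kernel of $\Gamma(K^1)\to\Gamma(K^2)$. This gives the two isomorphisms. They are natural in $T'$, because the map to $\Ext^1$ sends $h$ to the pushout along $h$ of \eqref{eq:resolution} for $j=0$, and pushouts commute with pullback.

For (2), note that once the $n_j$ are fixed the construction involves no choices. It is covariant in $\cF_1$ and contravariant in $\cF_2$, as is the exact sequence above. Multiplication by $a_2$ on $\cF_2$ induces multiplication by $a_2$ on each $\cW_j$, which gives the last assertion.
\end{proof}

\subsection{The locus of constant rank}

Let $d:K^0\to K^1$ be a map of vector bundles on $T$, and let $c$ be the rank of $K^0$. We say that $d$ has \emph{constant nullity $\delta$} if, Zariski locally and in suitable bases, its matrix is $\left(\begin{smallmatrix}I_{c-\delta}&0\\0&0\end{smallmatrix}\right)$. In that case $\operatorname{coker}(d)$ is a vector bundle. Versions of the next lemma appear in \cite{BMN} Theorem 4.6 and \cite{Qiao} Lemma 3.5.

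\begin{lemma}\label{lem:rank}
Let $d$ be as above.
\begin{itemize}
\item[(1)] There is a locally closed subscheme $S\subseteq T$ such that $r:T'\to T$ factors through $S$ if and only if $r^*d$ has constant nullity $\delta$.
\item[(2)] The map $d$ has constant nullity $\delta$ if and only if $\ker(\iota^*d)$ is locally free of rank $\delta$ for every closed immersion $\iota:T'\hookrightarrow T$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\delta>c$, neither condition holds on a non-empty scheme and we take $S=\emptyset$. Assume $\delta\leq c$. Near a point where some minor of size $c-\delta$ is invertible, row and column operations bring $d$ to the form
\begin{equation}\label{eq:block}
\begin{pmatrix}I_{c-\delta}&0\\0&D\end{pmatrix},
\end{equation}
where $D$ has $\delta$ columns. The entries of $D$ generate the ideal of minors of size $c-\delta+1$. So (1) holds for the subscheme $S$ cut out by these minors in the open set where some minor of size $c-\delta$ is invertible.

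In (2), necessity is clear. For sufficiency, let $t\in T$. Taking $T'=\{t\}$ shows that $d$ has the form \eqref{eq:block} near $t$. Next take $T'=\Spec A$ with $A=\cO_{T,t}/\mathfrak m_t^n$. The kernel of $D$ on $A^\delta$ is free of rank $\delta$, so it has the same finite length as $A^\delta$ and is therefore all of $A^\delta$. Hence the entries of $D$ lie in $\bigcap_n\mathfrak m_t^n=0$, and $D$ vanishes near $t$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $0\to\cE_1\to\cE\to\cE_2\to0$ and $0\to\cE'_1\to\cE'\to\cE'_2\to0$ be exact sequences on $B_T$ which satisfy Definition \ref{def:family}(a).
\begin{itemize}
\item[(1)] Let $K$ be any complex as in Lemma \ref{lem:complex} for $(\cE_1,\cE_2)$. Condition (c) holds for the first sequence if and only if $d^0$ has constant nullity $\delta$.
\item[(2)] Every isomorphism $\cE\to\cE'$ maps $\cE_1$ onto $\cE'_1$.
\end{itemize}
\end{corollary}

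\begin{proof}
Part (1) combines Lemma \ref{lem:complex}(1) and Lemma \ref{lem:rank}(2).

For (2), we have $\Hom(\cE_{1,t},\cE'_{2,t})=0$ for all $t$, since both sheaves are stable and the source has the greater reduced Hilbert polynomial (\cite{HL} Proposition 1.2.7). So the first map in the complex computing $\Hom(\cE_1,\cE'_2)$ is injective at every point, hence injective. Thus $\Hom(\cE_1,\cE'_2)=0$, and the isomorphism maps $\cE_1$ into $\cE'_1$. The same argument applies to its inverse.
\end{proof}

\section{Sheaves of length 2}

\subsection{Framed extensions}

Let $K$ be the complex of Lemma \ref{lem:complex} for the universal families $\cU_1,\cU_2$ over $R$. Let $S\subseteq R$ be the subscheme of Lemma \ref{lem:rank}(1) for $d^0$. Then
\[
C:=\operatorname{coker}(d^0|_S)
\]
is a vector bundle on $S$, and $d^1$ induces a map $\partial:C\to K^2|_S$. Let $\mathbb P(C)$ be the bundle of lines in $C$. We define two schemes:
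\begin{itemize}
\item $X\subseteq\mathbb P(C)$ is the zero scheme of the composition $\cO(-1)\to C\xrightarrow{\partial}K^2$, where pullbacks to $\mathbb P(C)$ are understood;
\item $Y\to X$ is the principal $\mathbb G_m$-bundle of non-zero vectors in $\cO_X(-1)$.
\end{itemize}
A $T$-point of $Y$ is thus a pair $(r,e)$, where $r\in S(T)$ and $e$ is a nowhere vanishing section of $r^*C$ with $\partial e=0$.

If $T$ is affine, then $\Gamma(r^*C)=\Gamma(r^*K^1)/d^0\Gamma(r^*K^0)$. So the sections of $r^*C$ killed by $\partial$ form the module $H^1(\Gamma(T,r^*K))$. Applying Lemma \ref{lem:complex}(1) to $T$ and to its points, we obtain, naturally in the affine scheme $T$,
\begin{equation}\label{eq:Y}
Y(T)=\big\{(r,e):r\in S(T),\ e\in\Ext^1(r^*\cU_2,r^*\cU_1)\text{ non-split at every }t\in T\big\}.
\end{equation}

By \eqref{eq:frames} and Lemma \ref{lem:complex}(2), the complex $K$ is $G$-linearised. Hence $S$ is $G$-invariant, and $G$ acts compatibly on $C$, $X$ and $Y$. In terms of \eqref{eq:Y}, the action is
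\begin{equation}\label{eq:action}
g(r,e)=(gr,\varphi_*e),
\end{equation}
where $\varphi$ is the pair of isomorphisms corresponding to $g$ and $\varphi_*e$ is the extension transported along $\varphi$. The centre $Z$ acts trivially on $R$, and it acts on $K$ and $C$ by the character $\chi(a_1,a_2)=a_1a_2^{-1}$.

\subsection{The moduli functor \texorpdfstring{$\Mf$}{M'}}

Every scheme is covered by affine open subschemes. So \'etale sheaves on $\Sch$ are equivalent to \'etale sheaves on its affine objects, and sheafification can be computed there. Let $Q$ be the presheaf $T\mapsto Y(T)/G(T)$ on affine schemes. We compare it with the moduli functor in the usual way (cf.\ \cite{HL} Lemma 4.3.1, \cite{Qiao} Lemma 4.3).

\begin{lemma}\label{lem:functor}
Taking the middle term of an extension induces an isomorphism $Q^\sharp\cong(\Mf)^\sharp$.
\end{lemma}

\begin{proof}
Let $T$ be affine. By \eqref{eq:Y} and Corollary \ref{cor:families}(1), the extension given by a point $(r,e)\in Y(T)$ satisfies (a), (b) and (c). Its middle term therefore defines an element of $\Mf(T)$, naturally in $T$.

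By Corollary \ref{cor:families}(2), the middle terms of $(r,e)$ and $(r',e')$ are isomorphic if and only if $e'=\varphi_*e$ for some pair of isomorphisms $\varphi_i:r^*\cU_i\to r'^*\cU_i$. By \eqref{eq:frames} and \eqref{eq:action}, this says exactly that the two points lie in one $G(T)$-orbit. We obtain an injective map of presheaves $Q\to\Mf$.

Now let $\cE\in\Mf(T)$. Cover $T$ by affine open subschemes on which both bundles $f_*(\cE_i(m))$ are trivial. On each of them, a choice of frames gives a morphism $r$ to $R$ with $r^*\cU_i\cong\cE_i$. It factors through $S$, by (c) and Corollary \ref{cor:families}(1). By (b) and \eqref{eq:Y}, the extension class of $\cE$ lifts $r$ to $Y$. So $Q\to\Mf$ is also locally surjective.
\end{proof}

\subsection{Descent and the main theorem}

It remains to remove the frames. The centre acts non-trivially on $\cO_X(1)$, and we correct this by the familiar device of twisting with a determinant (cf.\ \cite{HL} Section 4.6).

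\begin{lemma}\label{lem:quotient}
The scheme $X$ is a principal $\overline G$-bundle over a quasi-projective scheme $M_{\tau,\delta}$, and $Q^\sharp\cong M_{\tau,\delta}$.
\end{lemma}

\begin{proof}
Since $Z$ acts on $C$ by scalars, it acts trivially on $X$. So $X\to R$ is a $\overline G$-equivariant morphism. Let $c>0$ be the rank of $K^0$, and consider the $G$-linearised line bundle
\[
\cO_X(c)\otimes\det(K^0)|_X.
\]
The centre acts on the first factor by $\chi^{-c}$ and on the second by $\chi^{c}$, so this line bundle is $\overline G$-linearised. It is ample relative to $R$, because $X$ is closed in $\mathbb P(C)$ and $S\to R$ is an immersion. Theorem \ref{thm:simpson} and Proposition \ref{prop:descent} now give a principal $\overline G$-bundle $X\to M_{\tau,\delta}$ with quasi-projective base.

The composition $Y\to X\to M_{\tau,\delta}$ is $G$-invariant, so it induces a map $Q\to M_{\tau,\delta}$. This map is \'etale locally surjective, because both morphisms are principal bundles. Suppose that $y,y'\in Y(T)$ have the same image in $M_{\tau,\delta}(T)$. Their images in $X(T)$ differ by an element of $\overline G(T)$, which lifts to some $g\in G(T)$ after passing to a covering of $T$. Then $gy$ and $y'$ have the same image in $X(T)$, so $y'=a\cdot gy$ for a unit $a$. Multiplication by $a$ is the action of $(a,1)\in Z(T)$. Hence $Q\to M_{\tau,\delta}$ is locally injective as well.
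\end{proof}

\begin{theorem}\label{thm:main}
The quasi-projective scheme $M_{\tau,\delta}$ represents $(\Mf)^\sharp$, and it is a coarse moduli space for $\Mf$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:functor} and \ref{lem:quotient} give $(\Mf)^\sharp\cong Q^\sharp\cong M_{\tau,\delta}$. Schemes are \'etale sheaves, so every map from $\Mf$ to a scheme factors uniquely through $(\Mf)^\sharp$. Every \'etale covering of $\Spec\Bbbk$ has a section, so $\Mf(\Spec\Bbbk)\to M_{\tau,\delta}(\Bbbk)$ is bijective.
\end{proof}

\begin{remark}
One may take $n_0=m$ in the construction of $K$. Then $K^0=\Hom(V_2,V_1)\otimes\cO_R$, and $\Hom(V_2,V_1)$ is the unipotent radical of the parabolic group used in \cite{Jackson} and \cite{Qiao}. The passage from $K^1$ to $C$ takes the place of the quotient by this group.
\end{remark}

\appendix

\section{On the Hom condition}\label{app}

The theorem is stated and proved in the body of \cite{Qiao} for Definition \ref{def:family}. In the introduction of that paper, condition (c) is printed with $\cE$ in place of $\cE_2$. The two versions agree over $\Spec\Bbbk$. The following example shows that the theorem fails for the printed variant, which must therefore be a misprint.

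Let $B$ be a smooth curve of genus 2, let $\delta=1$, and let $P_1,P_2$ be the Hilbert polynomials of line bundles of degrees $1$ and $0$. A line bundle of degree 1 has $h^0=h^1=1$ if it lies on the theta divisor $\Theta\subset\operatorname{Pic}^1(B)$, and has no cohomology otherwise. Suppose that $M\in\Sch$ represents the sheafification of the variant functor. Then $\cE\mapsto\cE_1\otimes\cE_2^{-1}$ defines a morphism $M\to\operatorname{Pic}^1(B)$ which sends every point into $\Theta$. It therefore factors through the divisor $a\Theta$ for some $a\geq1$.

Choose a smooth connected affine curve $T\subset\operatorname{Pic}^1(B)$ meeting $\Theta$ in a single point $0$, whose ideal is generated by a function $s$. Let $\cA$ be the restriction to $B_T$ of a Poincar\'e bundle. The module $H^1(B_T,\cA)$ is supported at $0$ and surjects onto $H^1(B,\cA_0)$. Choose $e$ in this module with $e_0\neq0$, and let $0\to\cA\to\cE\to\cO\to0$ be the corresponding extension. Let $b\geq1$ be minimal with $s^be=0$. Multiplication by $s^b$ on $\cA$ then extends to a map $\psi:\cE\to\cA$. We have $\psi_0\neq0$, since otherwise $\psi/s$ would extend $s^{b-1}$.

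So $\psi_0$ spans the line $\Hom(\cE_0,\cA_0)=H^0(\cA_0)$. In the form \eqref{eq:block} for the complex computing $\Hom(\cE,\cA)$, the single column $D$ is therefore killed by a unit, and $D=0$ near $0$. Hence the restriction of $\cE$ to $T_n:=\Spec(\cO(T)/s^n)$ satisfies the variant definition for every $n$. It follows that $T_n\subseteq a\Theta$ for all $n$, which contradicts $T\not\subseteq\Theta$.

\end{document}
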